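\documentclass[10pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\bx}{\mathbf x}
\newcommand{\bu}{\mathbf u}
\newcommand{\bk}{\mathbf k}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\BMO}{\mathrm{BMO}}
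\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A Classification of Well-Posed Multi-Dimensional Quadratic\\ Backward Stochastic Differential and Volterra Integral Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, in all dimensions, the homogeneous quadratic generators $f(Z)$ for which a system of backward stochastic differential equations, or of backward stochastic Volterra integral equations, has exactly one bounded solution for all bounded data. After a linear change of the unknowns, such a system must be a cascade of scalar equations and linear systems, and we give a necessary and sufficient condition on each member of the cascade. For any sub-quadratic, possibly random perturbation $h$, the same condition is equivalent to small-time well-posedness of the differential equation with generator $f+h$. In particular, almost every quadratic system of dimension at least two is ill-posed, and an arbitrarily weak mutual coupling of two entropic equations can produce a continuum of bounded solutions.
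\end{abstract}

\noindent{\bf AMS 2020 subject classifications.} 60H10, 60H20, 45D05.

\section{Introduction}

Fix $T>0$ and a $d$-dimensional Brownian motion $W$ on a complete probability space $(\Omega,\cF,\PP)$, with augmented natural filtration $\{\cF_t\}_{t\ge0}$. This paper concerns the backward stochastic Volterra integral equation (BSVIE)
\begin{equation}\label{BSVIE}
Y(t)=\psi(t)+\int_t^Tg(t,s,Y(s),Z(t,s))\,ds-\int_t^TZ(t,s)\,dW(s),\qquad t\in[0,T],
\end{equation}
where $Y$ takes values in $\R^n$, the free term $\psi$ is bounded, and the generator $g$ grows quadratically in $Z$. Data that do not depend on $t$ lead to the backward stochastic differential equation (BSDE)
\begin{equation}\label{BSDE}
Y(t)=\xi+\int_t^Tg(s,Y(s),Z(s))\,ds-\int_t^TZ(s)\,dW(s).
\end{equation}

Pardoux--Peng \cite{PP} solved \eqref{BSDE} for Lipschitz generators, and Kobylanski \cite{Kob} solved it for quadratic generators when $n=1$. Quadratic systems are on Peng's list of open problems \cite{Peng}. They are solvable for small data (Tevzadze \cite{Tev}) and in a large class of Markovian situations (Xing--\v Zitkovi\'c \cite{XZ}), but not in general (Frei--dos Reis \cite{FR}). For large non-Markovian data, well-posedness has been obtained by imposing a structure on the quadratic terms. It may be diagonal (Hu--Tang \cite{HT}, Fan--Hu--Tang \cite{FHT1}), triangular (Luo \cite{Luo}, Jackson--\v Zitkovi\'c \cite{JZ}), of a related special form (Cheridito--Nam \cite{CN}, Jackson \cite{Jac}), or triangular up to an interaction that is small relative to the data (Fan--Hu--Tang \cite{FHT2,FHT3}). In the converse direction we know only of particular examples. The closest to this paper is due to S.~Wang \cite{Wang}, who treats a family of two-dimensional systems coming from a two-player game. On one curve of parameters, a linear combination of the unknowns solves a scalar equation. Off that curve, two solutions with the same bounded terminal value are constructed.

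The theory of BSVIEs goes back to Lin \cite{Lin} and Yong \cite{Yong}. Quadratic BSVIEs were solved by Wang--Sun--Yong \cite{WSY} for $n=1$, and by Hern\'andez \cite{Her} for small data. Our starting point is the work of Fan--Wang--Yong \cite{FWY}, who raise the question of general solvability of multi-dimensional super-linear BSVIEs. They answer it for several classes of generators whose quadratic terms are diagonal.

These results leave a basic question open: \emph{are the structural assumptions needed by the proofs, or by the equations?} We answer it for all $n$ and $d$ when the principal part $f(z)$ of the generator is a vector of quadratic forms with constant coefficients. The results, collected in Theorem \ref{main}, are the following.

\medskip
(i) Equation \eqref{BSVIE}, or \eqref{BSDE}, with $g=f(z)$ is uniquely solvable for all bounded data if and only if $f$ is \emph{admissible} (Definition \ref{adm}). This means that in suitable linear coordinates the system is block triangular, and each block is either a scalar equation or linear in its own unknowns. Scalar blocks must satisfy an algebraic sign condition. Linear blocks must satisfy a moment condition on linear SDEs with constant coefficients.

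\medskip
(ii) Lower order terms do not change the answer in small time. For any sub-quadratic random field $h(t,y,z)$, the BSDE with generator $f+h$ is locally well-posed if and only if $f$ is admissible.

\medskip
(iii) For $n\ge2$, the admissible $f$ lie in a closed set of Lebesgue measure zero. For $n=2$ and $d=1$ they are described by a normal form and a single inequality.

\medskip
The question is also natural for the vector-valued dynamic risk measures that motivate \cite{FWY}. Cash invariance leads to generators that do not depend on $y$, and two entropic risk measures with a mutual quadratic interaction correspond to
\begin{equation}\label{entropic}
f(z)=\Big(\tfrac12|z^1|^2-\e|z^2|^2,\ \tfrac12|z^2|^2-\e|z^1|^2\Big).
\end{equation}
For every $\e\in(0,\frac12)$, some bounded terminal value has a continuum of solutions (Example \ref{ex1}). Thus the sub-quadratic off-diagonal growth assumed in \cite{FHT1,FWY} cannot be relaxed to quadratic growth, even with a small constant.

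The main work is the proof of necessity. We first show that uniqueness forces the linearized equation to have a Lyapunov function of the form $e^{\ell y}N(p)$, with $\ell$ linear and $N$ a norm. We then show that such a function is incompatible with a priori bounds, unless the block under consideration is scalar or linear. Several tools are borrowed. The link between linear BSDEs and matrix stochastic exponentials is from \cite{DT,HR,Jac}. The view of solutions as martingales for a connection, and the link between uniqueness and convex functions, are from Kendall \cite{Ken}. Building a norm from a supremum over matrix products is an idea of Rota--Strang \cite{RS}. The exponential factor comes from the fixed ray argument for abelian groups \cite{CG,Mon}.

Section 2 contains the definitions and the linear estimates. Section 3 proves that admissibility is sufficient. Section 4 constructs multiple solutions, and Section 5 proves necessity and gives examples. Section 6 describes what remains open.

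\section{Preliminaries}

\subsection{Some spaces}

We replace $\R^n$ by an $n$-dimensional Euclidean space $V$, and identify quotient spaces with orthogonal complements. Linear functionals are written as row vectors. We write $z=(z_1,\dots,z_d)\in V^d$ and $Z\,dW=\sum_kZ_k\,dW^k$. Linear maps on $V$ act on $V^d$ componentwise. For $v\in V$ and $\theta\in\R^d$, put $v\otimes\theta=(\theta_1v,\dots,\theta_dv)$.

For progressively measurable processes on $[t_0,T]$, let
$$\|\beta\|_\cM=\sup_\tau\Big\|\E_\tau\int_\tau^T|\beta(s)|\,ds\Big\|_\infty,\qquad\|Z\|_\BMO=\big\||Z|^2\big\|_\cM^{1/2},\qquad\|(Y,Z)\|=\|Y\|_\infty+\|Z\|_\BMO .$$
Here $\E_\tau=\E[\,\cdot\,|\cF_\tau]$ and $\tau$ ranges over stopping times; deterministic times give the same supremum. The corresponding Banach spaces are $\cM$, $\BMO$ and $\cX$. In $\cX$ the process $Y$ is required to be continuous. What is said about $[t_0,T]$ applies to any compact interval. Generic constants $K$ depend on the interval only through an upper bound for its length.

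\begin{definition}
A \emph{solution} of \eqref{BSDE} on $[t_0,T]$ is a pair $(Y,Z)\in\cX$ satisfying the equation there. The generator is \emph{locally well-posed} if for each $M$ there is $\e\in(0,T]$ such that \eqref{BSDE} has exactly one solution on $[t_0,T]$ whenever $T-\e\le t_0<T$ and $\xi$ is $\cF_T$-measurable with $|\xi|\le M$.

A \emph{solution} of \eqref{BSVIE} is a jointly measurable pair $(Y,Z)$, with $Y$ and $Z(t,\cdot)$ progressively measurable, such that \eqref{BSVIE} holds a.s.\ for a.e.\ $t$ and
$\esssup_t\big(\|Y(t)\|_\infty+\|Z(t,\cdot)\|_{\BMO[t,T]}\big)<\infty$.
This is the class used in \cite{FWY}. Free terms are $\mathcal B[0,T]\otimes\cF_T$-measurable.
\end{definition}

The first of the following hypotheses is in force throughout.

\medskip
{\bf(H2.1)} Each component of $f:V^d\to V$ is a quadratic form.

\medskip
{\bf(H2.2)} The random field $h:[0,T]\times V\times V^d\times\Omega\to V$ is progressively measurable. There is $\delta\in[0,1)$, and for each $R$ a constant $K_R$, such that for $|y|,|y'|\le R$,
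\begin{align*}
|h(t,y,z)|&\le K_R(1+|z|^{1+\delta}),\\
|h(t,y,z)-h(t,y',z')|&\le K_R(1+|z|+|z'|)^\delta\big[(1+|z|+|z'|)|y-y'|+|z-z'|\big].
\end{align*}

On an interval of length $\e$, and on any fixed ball of $\cX$, H\"older's inequality shows that
\begin{equation}\label{small}
(Y,Z)\mapsto h(\cdot,Y,Z)\in\cM\ \text{ has supremum norm and Lipschitz constant at most }K\e^{(1-\delta)/2}.
\end{equation}

\subsection{Ideals and admissible generators}

Let $A_k(z):V\to V$ be the derivative of $f$ with respect to $z_k$, and put $A(z)w=\sum_kA_k(z)w_k$. Then $A_k$ is linear in $z$, and
\begin{equation}\label{polar}
f(z+w)=f(z)+A(z)w+f(w),\qquad A(z)w=A(w)z,\qquad A(z)z=2f(z).
\end{equation}
An \emph{ideal} is a subspace $I\subset V$ that is invariant under all $A_k(z)$. By \eqref{polar}, $f$ then induces a quadratic map $\bar f$ on $(V/I)^d$, and solutions for $f$ project to solutions for $\bar f$.

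A \emph{composition series} is a maximal chain of ideals $0=V_0\subsetneq V_1\subsetneq\dots\subsetneq V_r=V$. A \emph{factor} is a quotient $E=V_j/V_{j-1}$ in some composition series. It is a minimal nonzero ideal for the map induced on $V/V_{j-1}$. The operators $A_k(z)$ act on $E$ and on $E^*$ with no nontrivial common invariant subspace. In coordinates adapted to a composition series the system is block triangular, and the factors are the blocks.

For a progressively measurable $Z$ with $\int|Z|^2ds<\infty$, and a factor or ideal $E$, define $Y^Z$ and $S=S^Z$ by
$$Y^Z(t)=\int_0^tZ\,dW-\int_0^tf(Z)\,ds,\qquad S(t,s)=\Id_E+\sum_k\int_t^sS(t,u)A_k(Z(u))\,dW^k(u).$$
Processes $Z$ given on a subinterval are extended by zero. We abbreviate $S^Z(s)=S^Z(0,s)$, and write $Y^z,S^z$ when $Z\equiv z$ is constant.

\begin{definition}
A factor $E$ is \emph{stable} if there are $\ell\in V^*$ and a norm $N$ on $E^*$ such that
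\begin{equation}\label{stable}
\E\big[e^{\ell Y^z(t)}N(pS^z(t))\big]\le N(p)\qquad\text{for all }z\in V^d,\ p\in E^*,\ t>0.
\end{equation}
\end{definition}

A one-dimensional factor is always stable, with $\ell=0$. By It\^o's formula,
\begin{equation}\label{B}
\E\big[e^{\ell Y^z(t)}S^z(t)\big]=e^{tB(z)},\qquad B(z):=\sum_k(\ell z_k)A_k(z)+\Big(\tfrac12|\ell z|^2-\ell f(z)\Big)\Id_E .
\end{equation}
If $N$ is smooth away from $0$, then \eqref{stable} amounts to the pointwise inequality
$DN(p)[pB(z)]+\frac12\sum_kD^2N(p)[pA_k(z),pA_k(z)]\le0$.

\begin{definition}\label{adm}
A minimal nonzero ideal $I$ is \emph{admissible} if one of the following holds.
\begin{itemize}
\item[(S)] $I=\R e$, and the quadratic form $a$ on $\R^d$ given by $f(e\otimes\theta)=a(\theta)e$ has the following two properties. If $a$ takes a positive value, there is $\lambda\in V^*$ with $\lambda e=1$ such that $\lambda z=0$ implies $\lambda f(z)\le0$. If $a$ takes a negative value, there is $\lambda'\in V^*$ with $\lambda'e=1$ such that $\lambda'z=0$ implies $\lambda'f(z)\ge0$.
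\item[(L)] $\dim I\ge2$, $f$ vanishes on $I^d$, and $I$ is stable with a functional $\ell$ that vanishes on $I$.
\end{itemize}
A composition series is \emph{admissible} if each $V_j/V_{j-1}$ is admissible for the map induced on $V/V_{j-1}$. The map $f$ is \emph{admissible} if it has such a series.
\end{definition}

In case (L) we have $f(z+w)=f(z)+A(z)w$ for $w\in I^d$, so the block is linear in its own unknowns. All factors of an admissible series are stable.

When $I=\R e$ is an ideal, we normalize $|e|=1$ and write $V=\bar V\times\R$, $z=(\bar z,\zeta)$ with $\zeta\in\R^d$, and
\begin{equation}\label{F}
f(z)=\big(\bar f(\bar z),F(\bar z,\zeta)\big),\qquad F(\bar z,\zeta)=a(\zeta)+b(\bar z)\cdot\zeta+c(\bar z).
\end{equation}
Here $b$ is linear and $c$ is quadratic. The existence of $\lambda$ in (S) means that some $\kappa\in\bar V^*$ satisfies
\begin{equation}\label{kappa}
F(\bar z,\kappa\bar z)\le\kappa\bar f(\bar z)\qquad\text{for all }\bar z\in\bar V^d.
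\end{equation}
Replacing $e$ by $-e$ exchanges the two properties in (S).

\subsection{Linear and scalar BSDEs revisited}

We use three standard estimates. First, integration by parts gives, for a continuous adapted process $R\ge0$,
\begin{equation}\label{feff}
\E_t\int_t^TR\,|\beta|\,ds\le\|\beta\|_\cM\,\E_t\sup_{[t,T]}R .
\end{equation}
Second, by a time change and Gronwall's lemma, for stopping times $\tau\le\tau'$,
\begin{equation}\label{gron}
\int_\tau^{\tau'}|Z|^2ds\le b_0\quad\Longrightarrow\quad\E_\tau\sup_{s\in[\tau,\tau']}\big(|S(\tau,s)|^2+|S(\tau,s)^{-1}|^2\big)\le K(b_0).
\end{equation}
The third is the \emph{energy estimate}. Let $U$ be bounded with $dU=-\gamma\,dt+\zeta\,dW$. Suppose that $|\gamma|\le K|Z||\zeta|+|\beta|$, or that $U$ is scalar and $|\gamma|\le K|\zeta|^2+|\beta|$. Then $\|\zeta\|_\BMO$ is bounded in terms of $K$, $\|U\|_\infty$, $\|Z\|_\BMO$ and $\|\beta\|_\cM$. This is It\^o's formula for $|U|^2$ in the first case, and for an exponential of $U$ in the second.

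The \emph{linearized equation along $Z$}, with values in a factor or ideal $E$, is
\begin{equation}\label{lin}
U(t)=\eta+\int_t^T\big[A(Z)\zeta+\beta\big]ds-\int_t^T\zeta\,dW .
\end{equation}
The next fact is known; see \cite{DT,Jac}.

\begin{proposition}\label{linear}
Let $Z\in\BMO$, and suppose that
\begin{equation}\label{R1}
\E_t\sup_{s\in[t,T]}|S(t,s)|\le K\qquad\text{for all }t\in[t_0,T].
\end{equation}
For bounded $\eta$ and $\beta\in\cM$, equation \eqref{lin} has a unique solution in $\cX$, and
\begin{equation}\label{rep}
U(t)=\E_t\Big[S(t,T)\eta+\int_t^TS(t,s)\beta(s)\,ds\Big].
\end{equation}
Its norm is at most $K'(\|\eta\|_\infty+\|\beta\|_\cM)$, where $K'$ depends on $K$ and $\|Z\|_\BMO$.
\end{proposition}

\begin{proof}
An It\^o process $U$ with $U(T)=\eta$ solves \eqref{lin} exactly when $S(t_0,t)U(t)+\int_{t_0}^tS(t_0,s)\beta\,ds$ is a local martingale. If $U$ is bounded, this process has an integrable supremum by \eqref{feff} and \eqref{R1}, which gives \eqref{rep}. Conversely, \eqref{rep} defines a bounded solution by martingale representation. The energy estimate bounds $\zeta$.
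\end{proof}

If $\dim E=1$, then $S>0$, and \eqref{R1} holds with $K$ depending only on $\|Z\|_\BMO$; see \cite{Kaz}, or take $\ell=0$ in Lemma \ref{key} below. In the notation \eqref{F}, and for $\bar Z\in\BMO$, consider
\begin{equation}\label{scalar}
X(t)=\eta+\int_t^T\big[F(\bar Z,\zeta)+\beta\big]ds-\int_t^T\zeta\,dW .
\end{equation}
Since $f(z')-f(z)=A(\frac{z+z'}2)(z'-z)$, formula \eqref{rep} gives the \emph{comparison principle} for solutions in $\cX$: if $\eta\le\eta'$ and $\beta\le\beta'$, then $X\le X'$. If also $t_0=0$ and $\beta\ne\beta'$, then $X(0)<X'(0)$. When $\bar Z$ and $\eta$ are bounded and $\beta=0$, the generator is continuous in $\zeta$ and bounded by $K(1+|\zeta|^2)$. In that case \eqref{scalar} has a solution by Kobylanski's theorem \cite{Kob}.

\subsection{Two crucial lemmas}

The first lemma passes from constant $z$ to arbitrary solutions.

\begin{lemma}\label{key}
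Let $E$ satisfy \eqref{stable}. Suppose that for some real process $\alpha$ and constants $K_0>0$, $\delta\in[0,1)$,
$$\|Z\|_\BMO\le K_0,\qquad\Big|\ell Y^Z(t)-\int_{t_0}^t\alpha\,ds\Big|\le K_0,\qquad|\alpha|\le K_0(1+|Z|^{1+\delta})\quad\text{on }[t_0,T].$$
Then \eqref{R1} holds, with a constant that depends on $Z$ and $\alpha$ only through $K_0$ and $\delta$.
\end{lemma}

\begin{proof}
Fix $t<T$ and $p$ with $N(p)=1$. Put $X=\ell Y^Z$ and $R(s)=e^{X(s)-X(t)}N(pS(t,s))$. If $Z$ is an adapted step process, then $R$ is a supermartingale by \eqref{stable}. A general $Z$ is an $L^2$-limit of step processes, and the corresponding $X$ and $S$ converge in probability. By Fatou's lemma, $R$ is a supermartingale in general.

Let $b_0=4K_0^2$ and $\tau_j=T\wedge\inf\{s\ge t:\int_t^s|Z|^2du\ge jb_0\}$. Given $\cF_{\tau_j}$, the event $\{\tau_{j+1}=T\}$ has probability at least $3/4$. By \eqref{gron}, so does $\{|S(\tau_j,\tau_{j+1})^{-1}|\le K\}$ for a suitable $K$. Moreover $|X(\tau_{j+1})-X(\tau_j)|\le K$. Hence there is $c_0\in(0,1)$ with
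$$\E_{\tau_j}\big[R(\tau_{j+1})\one_{\{\tau_{j+1}=T\}}\big]\ge c_0R(\tau_j).$$
Subtracting this from the supermartingale inequality and iterating gives $\E_t[R(\tau_j)\one_{\{\tau_j<T\}}]\le(1-c_0)^j$.

Now choose $\e>0$ with $(1-c_0)e^\e<1$. By Young's inequality, $X(t)-X(\tau_j)\le\e j+K_\e$. Using \eqref{gron} once more,
$$\E_t\sup_s|pS(t,s)|\le K\sum_{j\ge0}\E_t\big[|pS(t,\tau_j)|\one_{\{\tau_j<T\}}\big]\le K\sum_{j\ge0}(1-c_0)^je^{\e j}<\infty.$$
Letting $p$ range over a basis proves the lemma.
\end{proof}

\begin{corollary}\label{full}
Suppose that all factors of some composition series are stable. Let $\|(Y,Z)\|\le K_0$ and $dY=-(f(Z)+\alpha)dt+Z\,dW$, where $|\alpha|\le K_0(1+|Z|^{1+\delta})$. Then \eqref{lin} with $E=V$ has a unique solution in $\cX$, of norm at most $K(\|\eta\|_\infty+\|\beta\|_\cM)$, where $K=K(K_0,\delta)$.
\end{corollary}

\begin{proof}
The system is block triangular. Solve the blocks in turn, starting from $V_r/V_{r-1}$, by Lemma \ref{key} and Proposition \ref{linear}. The blocks already solved contribute a source in $\cM$, because $\||Z||\zeta|\|_\cM\le\|Z\|_\BMO\|\zeta\|_\BMO$.
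\end{proof}

The second lemma is the contraction argument of Tevzadze \cite{Tev}, centered at a given $Z$. It does not assume uniqueness for \eqref{lin}. All unknowns and sources in it take values in a fixed ideal, possibly $V$, and $\mathcal B_\rho$ is the closed ball of radius $\rho$ in $\cX$.

\begin{lemma}\label{pert}
For each $K>0$ there is $\rho_0\in(0,1]$ with the following property. Suppose that $0<\rho\le\rho_0$ and:
\begin{itemize}
\item $G:\cM\to\cX$ is linear, $\|G\|\le K$, and $G\beta$ solves \eqref{lin} with terminal value $0$ and source $\beta$;
\item $\bk\in\mathcal B_{\rho/2}$ solves \eqref{lin} with terminal value $\eta$ and source $0$;
\item $\cH:\mathcal B_\rho\to\cM$ is bounded by $\rho/(4K)$ and has Lipschitz constant at most $1/(4K)$.
\end{itemize}
Then exactly one $\bu=(U,\zeta)\in\mathcal B_\rho$ satisfies $\bu=\bk+G\big(f(\zeta)+\cH(\bu)\big)$. It solves
$$U(t)=\eta+\int_t^T\big[f(Z+\zeta)-f(Z)+\cH(\bu)\big]ds-\int_t^T\zeta\,dW,$$
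and distinct $\bk$ give distinct $\bu$.
\end{lemma}

\begin{proof}
On $\mathcal B_\rho$ we have $\|f(\zeta)-f(\zeta')\|_\cM\le C\rho\|\zeta-\zeta'\|_\BMO$, with $C$ depending only on $f$. If $KC\rho_0\le1/4$, the right-hand side of the fixed point equation is a $\frac12$-contraction of $\mathcal B_\rho$. The displayed equation follows from \eqref{polar}. Finally, the fixed point equation expresses $\bk$ in terms of $\bu$.
\end{proof}

\section{Well-Posedness with Bounded Free Terms}

\subsection{The case of BSDEs}

We begin by adding one block to a given solution.

\begin{proposition}\label{lift}
Let $I$ be an admissible minimal ideal, $\pi:V\to V/I$ the projection, and $\xi$ a bounded terminal value. Let $(\bar Y,\bar Z)$ be a solution on $[t_0,T]$ with generator $\bar f$ and terminal value $\pi\xi$. Then exactly one solution with generator $f$ and terminal value $\xi$ projects to $(\bar Y,\bar Z)$. Its norm is bounded in terms of $\|\xi\|_\infty$ and $\|(\bar Y,\bar Z)\|$.
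\end{proposition}

\begin{proof}
Let $\eta$ be the $I$-component of $\xi$. In case (L), the $I$-component of the BSDE is \eqref{lin} along $\bar Z$, with source the $I$-component of $f(\bar Z)$. Since $\ell$ vanishes on $I$, the process $\ell Y^{\bar Z}=\ell\bar Y-\ell\bar Y(t_0)$ is bounded. So Lemma \ref{key} and Proposition \ref{linear} apply.

In case (S) we must solve \eqref{scalar} with $\beta=0$. Uniqueness follows from comparison. We claim that \eqref{scalar} has a solution $(X^+,\zeta^+)$ for some terminal value $\eta^+\ge\eta$ and some source $\beta^+\ge0$, with all norms controlled by the data. If \eqref{kappa} holds, take $X^+=\kappa\bar Y$ plus a large constant. Otherwise $a\le0$. Then let $X^+$ solve the linear equation with generator $b(\bar Z)\cdot\zeta+c(\bar Z)$ and terminal value $\eta$, and put $\beta^+=-a(\zeta^+)$. In the same way we obtain $X^-$, with $\eta^-\le\eta$ and $\beta^-\le0$.

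For $s\in[0,1]$, consider \eqref{scalar} with terminal value $\eta+s(\eta^+-\eta)$ and source $s\beta^+$. Any solution lies between $X^-$ and $X^+$. By the energy estimate, its norm is bounded independently of $s$. Hence the linearized equation in $I$ along it is solvable with a uniform bound. By Lemma \ref{pert} with a constant $\cH$, solvability at $s$ implies solvability at all parameters within a fixed distance of $s$. There is a solution at $s=1$, so there is one at $s=0$.
\end{proof}

\begin{theorem}\label{suff}
Let $f$ be admissible.

{\rm(i)} Let $\xi$ and the progressively measurable process $\beta$ be bounded by $M$. On each $[t_0,T]$, BSDE \eqref{BSDE} with $g=f(z)+\beta(s)$ has a unique solution $\bx=(Y,Z)$. There is $K_M$ such that $\|\bx\|\le K_M$ and, for two such sets of data,
\begin{equation}\label{lip}
\|\bx-\bx'\|\le K_M\big(\|\xi-\xi'\|_\infty+\|\beta-\beta'\|_\cM\big).
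\end{equation}

{\rm(ii)} If $h$ satisfies {\rm(H2.2)}, then $f+h$ is locally well-posed.
\end{theorem}

\begin{proof}
(i) Replacing $Y$ by $Y+\int_{t_0}^\cdot\beta\,ds$ reduces existence, uniqueness and the bound to the case $\beta=0$. That case follows from Proposition \ref{lift} by induction on the length of the series.

Let $\Delta$ be the bracket in \eqref{lip}, and let $K$ be given by Corollary \ref{full} along $\bx$. If $0<4K\Delta\le\rho_0$, apply Lemma \ref{pert} with $\rho=4K\Delta$, $\eta=\xi'-\xi$ and $\cH=\beta'-\beta$. By uniqueness $\bx'=\bx+\bu$, so $\|\bx-\bx'\|\le4K\Delta$. For larger $\Delta$, \eqref{lip} follows from the bounds on $\bx$ and $\bx'$.

(ii) Let $|\xi|\le M$, and let $\bx$ be the solution for $f$. By Corollary \ref{full} and \eqref{small}, Lemma \ref{pert} applies with $\bk=0$ and $\cH(\bu)=h(\cdot,\bx+\bu)$ once $T-t_0$ is small in terms of $M$. Then $\bx+\bu$ is a solution for $f+h$.

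Let $\bx,\bx'$ be any two solutions for $f+h$ on $[t_0,T]$ with the same terminal value. Corollary \ref{full} holds along both, on all subintervals, with one constant $K$. Suppose that $Y(s)=Y'(s)$. We work on $[(s-\e)\vee t_0,s]$, where $\e$ is small in terms of $\|\bx\|$ and $\|\bx'\|$.

Lemma \ref{pert}, with $\rho=\rho_0/2$, $\bk=0$ and the constant map $\cH=-h(\cdot,\bx)$, gives a solution for $f$ with terminal value $Y(s)$ within $\rho_0/2$ of $\bx$. The same holds for $\bx'$. By (i) these two solutions coincide, so $\|\bx'-\bx\|\le\rho_0$. Now $0$ and $\bx'-\bx$ both solve the fixed point equation of Lemma \ref{pert} with $\rho=\rho_0$, $\bk=0$ and $\cH(\bu)=h(\cdot,\bx+\bu)-h(\cdot,\bx)$. Hence $\bx=\bx'$ on this subinterval. Finitely many such steps cover $[t_0,T]$.
\end{proof}

\subsection{The case of BSVIEs}

For Volterra equations we allow the following lower order terms.

\medskip
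{\bf(H3.1)} $g(t,s,y,z)=f(z)+h(t,s,y,z)$, where $h$ is jointly measurable, progressively measurable in $s$, bounded, and uniformly Lipschitz in $(y,z)$.

\begin{theorem}\label{volt}
Let $f$ be admissible and let {\rm(H3.1)} hold. Then BSVIE \eqref{BSVIE} has a unique solution for every bounded free term.
\end{theorem}

\begin{proof}
Given $(y,z)$ in the solution space, put $\beta(t,s)=\one_{\{t\le s\}}h(t,s,y(s),z(t,s))$. Let $(\eta(t,\cdot),\zeta(t,\cdot))$ be the solution from Theorem \ref{suff}(i) with data $(\psi(t),\beta(t,\cdot))$.

These solutions can be chosen jointly measurable. Indeed, the proof of Theorem \ref{suff}(i) uses only that $W$ is a Brownian motion with the martingale representation property. It therefore applies on $[0,T]\times\Omega$, with the normalized product measure and the augmentation of $\mathcal B[0,T]\otimes\cF_s$. Almost every $t$-section of the solution on this space is the solution with parameter $t$.

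Define $\Gamma(y,z)=(\eta(t,t),\zeta(t,s))$. Fixed points of $\Gamma$ solve \eqref{BSVIE}. Conversely, let $(Y,Z)$ solve \eqref{BSVIE}. For a.e.\ $t$, the bounded process
$$u\mapsto\E_u\Big[\psi(t)+\int_u^Tg(t,s,Y(s),Z(t,s))\,ds\Big],$$
together with $Z(t,\cdot)$, solves on $[t,T]$ the BSDE that defines $\Gamma(Y,Z)$. By uniqueness, $(Y,Z)$ is a fixed point.

Let $s_j=T(1-j/m)$, $d_0=0$, and for $1\le j\le m$,
$$d_j(y,z)=\esssup_{s\ge s_j}\|y(s)\|_\infty+\esssup_t\|z(t,\cdot)\|_{\BMO[t\vee s_j,T]} .$$
Apply \eqref{lip} on $[t\vee s_j,T]$ and split the source at $s_{j-1}$. For two pairs $\bx,\bx'$ this gives
$$d_j(\Gamma\bx-\Gamma\bx')\le K\big(m^{-1/2}d_j(\bx-\bx')+d_{j-1}(\bx-\bx')\big),$$
where $K\ge1$ does not depend on $m$. If $Km^{-1/2}\le1/4$, then $\Gamma$ is a $\frac12$-contraction for the equivalent norm $\max_j(4K)^{-j}d_j$.
\end{proof}

\begin{remark}
Triangular BSDEs were solved under various sufficient conditions in \cite{Luo,JZ,Jac,FHT2}. The point of (S) and (L) is that they are also necessary. Theorem \ref{volt} allows off-diagonal quadratic terms, which \cite{FWY} excludes, while \cite{FWY} allows more general diagonal and lower order terms. For admissible $f$, any solution of \eqref{BSDE} with $g=f$ and bounded $Y$ automatically has $Z\in\BMO$, by the energy estimate applied block by block.
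\end{remark}

\section{Unstable Factors and Non-Uniqueness}

In this section we construct solutions forward in time.

\subsection{Controls}

A \emph{control} is a bounded progressively measurable $Z$ on $[0,1]$ such that $Y^Z$ is bounded. Since $f$ is quadratic, Brownian scaling transfers a control, or any solution for $f$ on $[0,1]$, to any other interval, using only the increments of $W$ there. The transfer preserves the norm in $\cX$. It also preserves the joint law of $Y^Z$, $S^Z$ and $\int|Z|^2ds$, up to the change of time.

In particular, controls can be \emph{concatenated}: run one on $[0,\frac12]$, and then one of finitely many others, selected by an $\cF_{1/2}$-measurable rule. If the first control is zero, we obtain a \emph{mixture} of the others with any prescribed probabilities.

Fix a unit vector $\theta\in\R^d$. Put $W^\theta=\theta\cdot W$ and $Q(v)=2f(v\otimes\theta)$. A \emph{geodesic} is a solution of $\gamma''=-Q(\gamma')$. If $X=\int\varphi\,dW^\theta$ stays in the domain of a geodesic $\gamma$, It\^o's formula shows that
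\begin{equation}\label{geo}
Y=\gamma(X)\ \text{ and }\ Z=\varphi\,\gamma'(X)\otimes\theta\ \text{ satisfy }\ dY=-f(Z)\,dt+Z\,dW .
\end{equation}

\begin{lemma}\label{steer}
There is $K$ such that for each sufficiently small $x\in V$ there are a control $Z$, adapted to $W^\theta$, and an event $D_x\in\cF_1$ with
$$|Z|+|Y^Z|\le K,\qquad\E\int_0^1|Z|^2ds+\PP(D_x^c)\le K|x|,\qquad Y^Z(1)=x\ \text{ on }D_x .$$
On a given factor, $\Theta_x:=\E[S^Z(1)\one_{D_x}]$ satisfies $|\Theta_x-\Id|\le K|x|\le\frac12$.
\end{lemma}

\begin{proof}
Let $\gamma_v$ be the geodesic with $\gamma_v(0)=0$ and $\gamma_v'(0)=v$. For some $\rho>0$, it exists on $[-1,1]$ whenever $|v|\le\rho$. Since $\gamma_{sv}(1)=\gamma_v(s)$, the map $v\mapsto\gamma_v(1)$ has derivative $\Id$ at $0$. So each small $x\ne0$ equals $\gamma_v(\e)$ with $|v|=\rho$ and $0<\e\le2|x|/\rho$.

Let $\tau$ be the exit time of $W^\theta$ from $(-1,\e)$. Use \eqref{geo} with $X=W^\theta(\cdot\wedge\tau)$, and let $D_x=\{X(1)=\e\}$. Then $\E\tau=\e$ and $\PP(D_x^c)\le\PP(W^\theta(\tau)=-1)+\PP(\tau>1)\le2\e$.

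Gronwall's lemma gives $\E|S^Z(1)-\Id|^2\le K|x|$. Since $\E S^Z(1)=\Id$, we have
$$\Id-\Theta_x=\PP(D_x^c)\Id+\E\big[(S^Z(1)-\Id)\one_{D_x^c}\big],$$
and the Cauchy--Schwarz inequality gives the last assertion. For $x=0$ take $Z=0$.
\end{proof}

\subsection{A dichotomy}

On a factor that is not stable, a small perturbation of the terminal value can produce any change of the initial value. This remains true if the perturbation is supported on paths that end near the origin.

\begin{proposition}\label{dich}
Let $E$ be a factor that is not stable. For all $y\in V$ and $u\in E$ there are a control $Z$ and an $E$-valued $\cF_1$-measurable $\eta$ such that
$$|\eta|\le\one_{\{|y+Y^Z(1)|\le1/2\}},\qquad\E[S^Z(1)\eta]=u .$$
\end{proposition}

\begin{proof}
Put $\chi(y)=(1-2|y|)^+$. For $(y,p)\in V\times E^*$ define
$$\Phi(y,p)=\sup_ZJ_Z(y,p)\in[0,\infty],\qquad J_Z(y,p)=\E\big[\chi(y+Y^Z(1))\,|pS^Z(1)|\big],$$
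where $Z$ ranges over all controls.

\smallskip
{\bf Step 1.} \emph{Dynamic programming.} Each $J_Z$ is continuous. By the Lindel\"of property, $\Phi$ is the supremum of a sequence $J_{Z^1},J_{Z^2},\dots$. Follow a control $Z$ by the best of $Z^1,\dots,Z^m$ for the state reached, and let $m\to\infty$. By monotone convergence, $\Psi=\Phi$ satisfies
\begin{equation}\label{exc}
\Psi(y,p)\ge\E\,\Psi\big(y+Y^Z(1),pS^Z(1)\big)\qquad\text{for all $y$, $p$ and all controls }Z.
\end{equation}

{\bf Step 2.} \emph{Either $\Phi$ is finite everywhere, or $\Phi(y,p)=\infty$ for all $y$ and all $p\ne0$.} Follow an arbitrary control by the one in Lemma \ref{steer}. Jensen's inequality gives $\Phi(y,p)\ge\frac12\Phi(y+x,p)$ for small $x$. So the subspace $P=\{p:\Phi(y,p)<\infty\}$ does not depend on $y$.

Let $p\in P$, and let $\tau_R$ be the exit time of $W$ from the ball of radius $R$. Applying \eqref{exc} to $Z=z\one_{[0,t\wedge\tau_1]}$ shows that $pS^z(t\wedge\tau_1)\in P$ for all $t\le1$. The integrands of this martingale therefore lie in $P$. They are continuous at $t=0$, so $pA_k(z)\in P$. By irreducibility, $P=0$ or $P=E^*$.

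\smallskip
{\bf Step 3.} \emph{If $\Phi$ is finite, then $E$ is stable.} Fix a basis $(p_i)$ of $E^*$. Let $\mathcal C$ be the set of finite Borel functions $\Psi$ that are seminorms in $p$, satisfy \eqref{exc}, and are normalized by $\sum_i\Psi(0,p_i)=1$. This set is convex. It contains a multiple of $\Phi$, since $\Phi(0,p)\ge|p|$.

For $\Psi\in\mathcal C$, Lemma \ref{steer} and Jensen's inequality give $\Psi(y,p)\ge\Psi(y+x,p\Theta_x)$. With $m(y)=\max_{|p|=1}\Psi(y,p)$, it follows that for small $x$,
$$\Psi(y+x,p)\le\Psi(y,p\Theta_x^{-1})\le\Psi(y,p)+K|x||p|\,m(y).$$
Hence $m(y')\le e^{K|y-y'|}m(y)$ for all $y,y'$. In particular $m>0$, and $\mathcal C$ is locally bounded and equicontinuous. It is closed under locally uniform convergence by Fatou's lemma, so it is compact.

Translation by $x\in V$, followed by normalization, maps $\mathcal C$ continuously into itself. By the Schauder--Tychonoff theorem, the set
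$$\{\Psi\in\mathcal C:\Psi(\cdot+x,\cdot)=\nu\Psi\}$$
is nonempty for some $\nu>0$. This set is again compact, convex, and invariant under all normalized translations. Repeat the argument along a dense sequence of vectors $x$, and intersect the resulting nested compact sets. By continuity, any $\Psi$ in the intersection satisfies $\Psi(y+x,p)=\nu(x)\Psi(y,p)$ for all $x$. The function $\nu$ is positive, continuous and multiplicative. Thus
$$\Psi(y,p)=e^{\ell y}N(p)$$
for some $\ell\in V^*$ and some nonzero seminorm $N$. The argument of Step 2 shows that the kernel of $N$ is invariant, so $N$ is a norm. Finally, take $Z=z\one_{[0,1\wedge\tau_R]}$ in \eqref{exc} and let $R\to\infty$. Fatou's lemma gives \eqref{stable} for $t=1$, and scaling gives it for all $t$.

\smallskip
{\bf Step 4.} \emph{Conclusion.} Since $E$ is not stable, $\Phi(y,p)=\infty$ for $p\ne0$. Consider the set of vectors $\E[S^Z(1)\eta]$, where $Z$ is a control and $|\eta|\le\chi(y+Y^Z(1))$. It is convex, by taking mixtures, and its support function is $\Phi(y,\cdot)$. A convex subset of $E$ that lies in no half-space is all of $E$.
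\end{proof}

\subsection{A continuum of solutions}

We now repeat these controls a random number of times.

\begin{proposition}\label{cycle}
Fix a composition series with at least one unstable factor. There is $K$ such that on every interval $[t_0,T]$ there is a solution $(\hat Y,\hat Z)$ for $f$, of norm at most $K$, with the following property. For each unstable factor $E$ of the series there is a linear map
$$E\times\cM\ni(u,\beta)\mapsto(U,\zeta)\in\cX,$$
of norm at most $K$, such that $(U,\zeta)$ solves \eqref{lin} in $E$ along $\hat Z$, with $U(T)=0$ and $U(t_0)=u$.
\end{proposition}

\begin{proof}
{\bf Step 1.} \emph{One round.} Choose finitely many points $y_l$ such that every point of the closed unit ball of $V$ is within $\frac12$ of one of them. Let $e_1,\dots,e_m$ list orthonormal bases of all the unstable factors of the series.

Fix $l$. Proposition \ref{dich}, with $y=y_l$ and $u=4me_i$, gives pairs $(Z^i,\eta^i)$. Let $Z$ be a mixture that selects $Z^i$ on an event $C_i$ of probability $1/(2m)$, and selects the zero control with probability $\frac12$. Put
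$$C=\bigcup_iC_i\cap\big\{|y_l+Y^Z(1)|\le\tfrac12\big\}.$$
For $u=\sum_iu_ie_i$ in one of the unstable factors, put $\Lambda u=\frac12\sum_iu_i\one_{C_i}\eta^i$, where $\eta^i$ is transferred together with $Z^i$. Then
\begin{equation}\label{round}
\PP(C)\le\tfrac12,\qquad|\Lambda u|\le\tfrac12|u|\one_C,\qquad\E[S^Z(1)\Lambda u]=u .
\end{equation}

{\bf Step 2.} \emph{The solution.} Let $t_j=T-2^{-j}(T-t_0)$, $D_0=\Omega$ and $\hat Y=Y^{\hat Z}$. Suppose that $\hat Z$ is defined up to $t_j$, and that $|\hat Y(t_j)|\le1$ on an event $D_j\in\cF_{t_j}$. Outside $D_j$, put $\hat Z=0$ on $[t_j,t_{j+1})$. On $D_j$, take the first $l$ with $|\hat Y(t_j)-y_l|\le\frac12$ and run the corresponding round on $[t_j,t_{j+1}]$. Denote its map $\Lambda$ by $\Lambda_j$, and let $D_{j+1}$ be the intersection of $D_j$ with its event $C$.

Then $|\hat Y(t_{j+1})|\le1$ on $D_{j+1}$, and
$$\PP(D_{j+1}|\cF_{t_j})\le\tfrac12\one_{D_j},\qquad\int_{t_j}^{t_{j+1}}|\hat Z|^2ds\le K\one_{D_j}.$$
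So $\|\hat Z\|_\BMO$ and $\|\hat Y\|_\infty$ are bounded independently of $t_0$. Almost surely only finitely many rounds are run. Thus $(\hat Y,\hat Z)$ is a solution on $[t_0,T]$.

\smallskip
{\bf Step 3.} \emph{The linearized equation.} Given $(u,\beta)$, let $q(t)=\E_t\int_t^T\beta\,ds$ and $u_0=u$. Define recursively
$$w_j=u_j-\E_{t_j}\Big[S(t_j,t_{j+1})q(t_{j+1})+\int_{t_j}^{t_{j+1}}S(t_j,s)\beta\,ds\Big],\qquad u_{j+1}=q(t_{j+1})+\one_{D_j}\Lambda_jw_j .$$
Outside $D_j$ we have $u_j=q(t_j)$ and $S(t_j,\cdot)=\Id$, so $w_j=0$ there. By \eqref{round}, \eqref{feff} and \eqref{gron},
$$u_j=\E_{t_j}\Big[S(t_j,t_{j+1})u_{j+1}+\int_{t_j}^{t_{j+1}}S(t_j,s)\beta\,ds\Big],\qquad\|u_{j+1}\|_\infty\le\tfrac12\|u_j\|_\infty+K\|\beta\|_\cM .$$
By \eqref{gron} and Proposition \ref{linear}, we can solve \eqref{lin} on $[t_j,t_{j+1}]$ with terminal value $u_{j+1}$. The first identity shows that these solutions join continuously. They give a solution $(U,\zeta)$ on $[t_0,T)$, linear in $(u,\beta)$, with $U(t_0)=u$ and $|U|\le K(|u|+\|\beta\|_\cM)$. The energy estimate gives the same bound for $\|\zeta\|_\BMO$. Outside $D_j$ we have $U=q$ on $[t_j,T)$. Hence $U(t)\to0$ a.s.\ as $t\to T$.
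\end{proof}

The following is the main result of this section.

\begin{theorem}\label{nonuniq}
Suppose that $f$ has an unstable factor, and let $h$ satisfy {\rm(H2.2)}. There is $M$ such that, for every $t_0$ close enough to $T$, BSDE \eqref{BSDE} with $g=f+h$ has a continuum of solutions on $[t_0,T]$ for some $\xi$ with $|\xi|\le M$. If $h=0$, this holds for every $t_0\in[0,T)$.
\end{theorem}

\begin{proof}
Take a composition series containing the unstable factor, and let $\hat\bx=(\hat Y,\hat Z)$ be given by Proposition \ref{cycle}. Solve \eqref{lin} in $V$ along $\hat Z$, with $\eta=0$, block by block as in Corollary \ref{full}. Use Lemma \ref{key} on the stable factors, and Proposition \ref{cycle} with $u=0$ on the others. This gives an operator $G$ as in Lemma \ref{pert}, with norm bounded independently of $t_0$.

The same procedure with $\beta=0$, and with $u\ne0$ in one unstable factor, gives a nonzero solution $\bk_0$ with terminal value $0$. By \eqref{small}, for $t_0$ close to $T$, Lemma \ref{pert} applies with $\cH(\bu)=h(\cdot,\hat\bx+\bu)$ and $\bk=s\bk_0$ for all small $s$. If $h=0$, no restriction on $t_0$ is needed. The resulting pairs $\hat\bx+\bu$ are distinct solutions for $f+h$, all with terminal value $\hat Y(T)$.
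\end{proof}

\section{Necessity of the Cascade Structure}

\subsection{An a priori bound}

Consider the following property of $f$.

\medskip
{\bf(H5.1)} For each $M$ there is $K$ such that every solution for $f$ on $[0,1]$ with $|Y(1)|\le M$ satisfies $|Y(0)|\le K$.

\begin{proposition}\label{apriori}
If $f+h$ is locally well-posed for some $h$ satisfying {\rm(H2.2)}, then all factors of $f$ are stable and {\rm(H5.1)} holds.
\end{proposition}

\begin{proof}
Stability follows from Theorem \ref{nonuniq}. Suppose that (H5.1) fails. Then there are $M$ and solutions $\bx^j$ for $f$ with $|Y^j(1)|\le M$ and $|Y^j(0)|\ge j$. Transfer $\bx^j$ to an interval $[t_j,T]$, and call its terminal value $\xi_j$. If $t_j$ is close enough to $T$, then Corollary \ref{full}, \eqref{small} and Lemma \ref{pert} give a solution $\tilde\bx^j$ for $f+h$, with terminal value $\xi_j$, within distance $1$ of $\bx^j$.

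We may assume that the $t_j$ increase and that $t_1>T-\e$, where $\e$ corresponds to $M$ in the definition of local well-posedness. Since $t_1>0$, there are disjoint events $C_j\in\cF_{t_1}$ of positive probability. Let $\bx=(Y,Z)$ be the solution for $f+h$ on $[t_1,T]$ with terminal value $\sum_j\one_{C_j}\xi_j$. On $[t_j,T]$, the pair $\one_{C_j}\bx+\one_{C_j^c}\tilde\bx^j$ is a solution with terminal value $\xi_j$. By uniqueness it equals $\tilde\bx^j$. Thus $|Y(t_j)|\ge j-1$ on $C_j$, which contradicts the boundedness of $Y$.
\end{proof}

\subsection{Blocks of dimension at least two}

\begin{proposition}\label{rigid}
Let {\rm(H5.1)} hold, and let $I$ be a stable minimal ideal with $\dim I\ge2$. Then $I$ satisfies {\rm(L)}.
\end{proposition}

\begin{proof}
Let $(\ell,N)$ be as in \eqref{stable}, and put $H=I\cap\ker\ell$. Note that $H\ne0$. In this proof, $\|\cdot\|$ is the norm on $I$ dual to $N$.

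Call an operator $B$ on $I$ \emph{dissipative} if $\|e^{tB}\|\le1$ for all $t\ge0$. Positive multiples and limits of dissipative operators are dissipative, and their eigenvalues have nonpositive real parts. If $B(t)$ is continuous and dissipative, solutions of $w'=B(t)w$ have nonincreasing norm, by approximation with step functions.

By \eqref{stable}, \eqref{B} and Jensen's inequality, every $B(z)$ is dissipative. For $z\in H^d$ we have $B(z)=-\ell f(z)\Id$. Hence $\ell f\ge0$ on $H^d$.

\smallskip
{\bf Step 1.} \emph{The form $\ell f$ vanishes on $H^d$.} Suppose not. A nonnegative quadratic form that vanishes on a spanning set is zero. So there are $u\in H$ and a unit vector $\theta$ such that $\ell Q(u)>0$, where $Q(v)=2f(v\otimes\theta)$. We shall find a geodesic that contradicts (H5.1).

For $v,w\in I$ put $L_vw=A(v\otimes\theta)(w\otimes\theta)$. Then $L_vv=Q(v)$, $DQ(v)=2L_v$, and
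\begin{equation}\label{Bv}
B(v\otimes\theta)=(\ell v)L_v+\tfrac12\big((\ell v)^2-\ell Q(v)\big)\Id .
\end{equation}
Let $v$ be the maximal solution on $[0,t^*)$ of $v'=-Q(v)$, with $v(0)$ in the half-space $\Pi=\{v\in I:\ell v<0\}$. Put $\sigma=-\ell v$. Since $\ell Q\ge0$ on $H$, we have $\sigma'=\ell Q(v)\ge-K|v||\sigma|$. So $\sigma$ stays positive.

Let $w$ solve the variational equation $w'=-2L_vw$. By \eqref{Bv}, the function $\tilde w=\sigma^{-1}\exp(\int_0^t\sigma\,ds)\,w$ solves $\tilde w'=2\sigma^{-1}B(v\otimes\theta)\tilde w$. Thus $\|\tilde w\|$ is nonincreasing, and
\begin{equation}\label{jacobi}
\int_0^{t^*}\|w\|\,dt\le\frac{\|w(0)\|}{\sigma(0)}\int_0^{t^*}\sigma(t)e^{-\int_0^t\sigma\,ds}dt\le\frac{\|w(0)\|}{\sigma(0)} .
\end{equation}
We apply \eqref{jacobi} three times.
\begin{itemize}
\item[(a)] The function $w=v'$ solves the variational equation. So $v$ is bounded, and $t^*=\infty$.
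\item[(b)] The function $w=(tv)'=v+tv'$ also solves it, because $L_vv=Q(v)$. So $tv(t)$ converges as $t\to\infty$. The limit is not zero, since $|v'|\le K|v|^2$ gives $|v(t)|\ge(|v(0)|^{-1}+Kt)^{-1}$. Therefore $|\int_0^tv\,ds|\to\infty$.
\item[(c)] Let $v$ and $\tilde v$ both start in $\Pi$. Differentiate the flow along the segment from $v(0)$ to $\tilde v(0)$, which is a compact subset of $\Pi$. This gives $\int_0^\infty\|v-\tilde v\|\,dt<\infty$.
\end{itemize}

Let $v_\pm$ be the solutions starting at $\pm u$. Since $\ell u=0$ and $\ell Q(\pm u)>0$, both lie in $\Pi$ at small positive times. Since $Q$ is even, the formula $\gamma(\pm s)=\int_0^sv_\pm\,dt$, $s\ge0$, defines a geodesic on $\R$. By (b) and (c),
$$|\gamma(s)|\to\infty\quad\text{as }s\to\infty,\qquad\sup_{s>0}|\gamma(s)-\gamma(-s)|<\infty .$$
Put $X(t)=s\,\E_t[\operatorname{sgn}W^\theta(1)]$, a bounded martingale. By \eqref{geo}, $Y=\gamma(X)-\gamma(s)$ gives a solution on $[0,1]$ with $|Y(1)|\le|\gamma(s)-\gamma(-s)|$ and $|Y(0)|=|\gamma(s)|$. Letting $s\to\infty$ contradicts (H5.1).

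\smallskip
{\bf Step 2.} \emph{The operators $A_k(z)|_I$, $z\in H^d$, are simultaneously diagonalizable over $\R$, and $\ell\ne0$.} Let $z$ satisfy $\ell z=0$ and $\ell f(z)=0$. Let $p$ be an extreme point of the unit ball of $N$, and put $q(t)=pS^z(t)$. Then $\E q(t)=p$, and $\E N(q(t))\le1$ by \eqref{stable}. By Jensen's inequality, $\E N(q(t))=1$.

So $p$ is the mean of the unit vector $q(t)/N(q(t))$ under the probability $N(q(t))\,d\PP$. By extremality, $q(t)\in\R p$ a.s., for all $t$. Hence $pA_k(z)\in\R p$. The extreme points span $I^*$, so the first assertion follows from Step 1. If $\ell=0$, the argument applies to every $z\in V^d$ and gives an invariant line in $I^*$. This contradicts irreducibility.

\smallskip
{\bf Step 3.} \emph{There is a linear map $\mu:H^d\to\R^d$ such that}
\begin{equation}\label{mu}
A_k(z)|_I=\mu_k(z)\Id,\qquad\ell A_k(z)=\mu_k(z)\ell\ \text{ on }V,\qquad z\in H^d .
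\end{equation}
Let $z\in H^d$ and $w\in V^d$. Since $B(z)=0$ and $\ell z=0$,
$$B(z+\e w)=\e B'+\e^2B(w),\qquad B'=\sum_k(\ell w_k)A_k(z)|_I-\big(\ell A(z)w\big)\Id .$$
Divide by $|\e|$ and let $\e\to0$ from both sides. This shows that $B'$ and $-B'$ are dissipative. By Step 2, $B'$ is diagonalizable over $\R$, so $B'=0$. Taking $w$ with a single nonzero entry $w_k=v$ gives $(\ell v)A_k(z)|_I=(\ell A_k(z)v)\Id$ for all $v\in V$. Since $\ell\ne0$, \eqref{mu} follows.

\smallskip
{\bf Step 4.} \emph{The map $\mu$ is zero.} For $u,u'\in H$, the symmetry in \eqref{polar} and \eqref{mu} give
$$\big(\mu(u\otimes\theta)\cdot\theta'\big)u'=\big(\mu(u'\otimes\theta')\cdot\theta\big)u .$$
If $\dim H\ge2$, choosing $u'$ independent of $u$ shows that $\mu=0$.

Otherwise $H=\R u$ and $\dim I=2$, and the bilinear form $\mu(u\otimes\theta)\cdot\theta'$ is symmetric. Suppose that it is not zero. Then we can choose a unit vector $\theta$, and rescale $u$, so that $L_u=\Id$ in the notation of Step 1. Take $v\in I\setminus H$, and subtract a multiple of $u$ so that $\tr L_v=0$. Since $L_vu=L_uv=v$, this trace is the coefficient of $v$ in $L_vv=Q(v)$, in the basis $(u,v)$. Hence $Q(v)\in H$. By \eqref{Bv}, $\tr B(v\otimes\theta)=(\ell v)^2>0$, which contradicts dissipativity.

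\smallskip
{\bf Step 5.} \emph{Conclusion.} Let $z\in H^d$ and $w\in V^d$. The vector $A(w)z$ lies in $I$, because $I$ is an ideal. It equals $A(z)w$, which lies in $\ker\ell$ by \eqref{mu} and Step 4. So $H$ is a nonzero ideal, and $H=I$ by minimality. Thus $\ell$ vanishes on $I$, and $2f(z)=A(z)z=0$ for $z\in I^d$.
\end{proof}

\subsection{Scalar blocks}

\begin{proposition}\label{scal}
If {\rm(H5.1)} holds, every one-dimensional ideal satisfies {\rm(S)}.
\end{proposition}

\begin{proof}
We use the notation \eqref{F}. By symmetry, it suffices to prove \eqref{kappa} when $a_0:=a(\theta)>0$ for some unit vector $\theta$.

For a control $\bar Z$ of $\bar f$ and a bounded $\eta$, let $\cE^{\bar Z}[\eta]=X(0)$, where $X$ solves \eqref{scalar} on $[0,1]$ with $\beta=0$. This functional is monotone and commutes with the addition of constants. Write $\bar Y^{\bar Z}=\int\bar Z\,dW-\int\bar f(\bar Z)\,ds$. For $y\in\bar V$ with $|y|<R$, call $\bar Z$ \emph{allowed at $y$} if $\|y+\bar Y^{\bar Z}\|_\infty<R$, and put
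$$\phi_R(y)=\sup\big\{\cE^{\bar Z}[0]:\bar Z\text{ is allowed at }y\big\}.$$
The zero control shows that $\phi_R\ge0$, and (H5.1) shows that $\phi_R$ is bounded. Being allowed is an open condition on $y$, so $\phi_R$ is lower semicontinuous.

\smallskip
{\bf Step 1.} \emph{Dynamic programming.} Let $\bar Z$ be allowed at $y$, and let $y+\bar Y^{\bar Z}(1)$ take values in a compact subset $C$ of the open ball of radius $R$. If $\varphi\le\phi_R$ is bounded and upper semicontinuous on $C$, then
\begin{equation}\label{dpp}
\phi_R(y)\ge\cE^{\bar Z}\big[\varphi(y+\bar Y^{\bar Z}(1))\big].
\end{equation}
Indeed, for each $y'\in C$ choose a control allowed at $y'$ with value greater than $\varphi(y')-\e$. In a neighbourhood of $y'$ it is allowed with a uniform margin, and its value exceeds $\varphi-2\e$. Cover $C$ by finitely many such neighbourhoods and concatenate. Then use comparison and let $\e\to0$.

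\smallskip
{\bf Step 2.} \emph{A lower bound that is uniform in $R$.} Let $R$ be large and $|y|\le R/2$. Let $\bar Z$ be the control of Lemma \ref{steer} for $\bar f$, $\theta$ and a small $x\in\bar V$. It is allowed at $y$. Apply \eqref{dpp} with $\varphi=\phi_R(y+x)\one_{\{y+x\}}$.

All data are adapted to $W^\theta$, so \eqref{scalar} can be solved in the filtration of $W^\theta$, with $\zeta$ parallel to $\theta$. Then $\Gamma e^{2a_0X}$ is a martingale, where
$$d\Gamma=\Gamma\big(2a_0c(\bar Z)\,dt+b(\bar Z)\cdot\theta\,dW^\theta\big),\qquad\Gamma(0)=1 .$$
Consequently $e^{2a_0\phi_R(y)}\ge\E[\Gamma(1)\one_{D_x}]\,e^{2a_0\phi_R(y+x)}$. By Gronwall's lemma, $\E|\Gamma(1)-1|^2\le K|x|$. So $\E[\Gamma(1)\one_{D_x}]\ge\frac12$ for all $x$ in a fixed small ball. Moving from $y$ to $0$ by such steps gives
\begin{equation}\label{harn}
\phi_R(y)\ge\phi_R(0)-K(1+|y|),\qquad|y|\le R/2,
\end{equation}
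with $K$ independent of $R$.

\smallskip
{\bf Step 3.} \emph{Touching from below.} Let $\e\in(0,1)$, and let $y_\e$ minimize $\phi_R(y)+\e|y|^2$ over $|y|\le R/2$. By \eqref{harn}, $\e|y_\e|^2\le K(1+|y_\e|)$. Hence $\e|y_\e|\le K'$, with $K'$ independent of $\e$ and $R$. Take $R>2K'/\e$, so that $y_\e$ is an interior point. Near $y_\e$,
$$\varphi(y):=\phi_R(y_\e)+\e|y_\e|^2-\e|y|^2\le\phi_R(y),$$
with equality at $y_\e$. Fix $\bar z$ and put
$$\Delta(y)=F(\bar z,D\varphi(y)\bar z)-D\varphi(y)\bar f(\bar z)-\e|\bar z|^2 .$$
Suppose that $\Delta(y_\e)>0$. Let $\bar Z=\bar z\one_{[0,\tau]}$, where $\tau$ is the exit time of $y_\e+\bar Y^{\bar z}$ from a small ball around $y_\e$ on which $\Delta>0$ and $\varphi\le\phi_R$. By It\^o's formula, $\varphi(y_\e+\bar Y^{\bar Z})$ solves \eqref{scalar} with the source $-\Delta(y_\e+\bar Y^{\bar Z})\one_{[0,\tau]}$, which is nonpositive and nonzero. Strict comparison gives
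$$\cE^{\bar Z}\big[\varphi(y_\e+\bar Y^{\bar Z}(1))\big]>\varphi(y_\e)=\phi_R(y_\e),$$
contrary to \eqref{dpp}. Thus $\Delta(y_\e)\le0$ for every $\bar z$. The functionals $D\varphi(y_\e)$ have norm at most $2K'$. Any limit point $\kappa$ as $\e\to0$ satisfies \eqref{kappa}.
\end{proof}

\subsection{The classification}

We can now prove the main result of the paper.

\begin{theorem}\label{main}
Let {\rm(H2.1)} hold. The following are equivalent.
\begin{itemize}
\item[\rm(a)] $f$ is admissible.
\item[\rm(b)] BSDE \eqref{BSDE} with $g=f$ has a unique solution on $[0,T]$ for every bounded $\xi$.
\item[\rm(c)] BSVIE \eqref{BSVIE} with $g=f$ has a unique solution for every bounded $\psi$.
\item[\rm(d)] $f+h$ is locally well-posed for some $h$ satisfying {\rm(H2.2)}.
\item[\rm(e)] $f+h$ is locally well-posed for every $h$ satisfying {\rm(H2.2)}.
\end{itemize}
If they hold, then every composition series of $f$ is admissible, and the solution in {\rm(b)} is a Lipschitz function of $\xi$ on bounded subsets of $L^\infty$.
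\end{theorem}

\begin{proof}
By Theorems \ref{suff} and \ref{volt}, (a) implies (b), (c), (e) and the Lipschitz dependence. Clearly (e) implies (d).

\emph{{\rm(b)} implies {\rm(d)} with $h=0$.} Existence on $[t_0,T]$ follows by restriction. By scaling, (b) also holds on $[0,t_0]$. So any solution on $[t_0,T]$ extends to $[0,T]$, and uniqueness follows.

\emph{{\rm(c)} implies {\rm(d)} with $h=0$.} Let $t_0>0$, and let $(Y,Z)$ solve \eqref{BSVIE} with $\psi\equiv\xi$. For a.e.\ $t<t_0$, the process $u\mapsto\E_u[\xi+\int_u^Tf(Z(t,s))ds]$, together with $Z(t,\cdot)$, solves \eqref{BSDE} on $[t_0,T]$. Now let $(Y',Z')$ be any solution of \eqref{BSDE} on $[t_0,T]$. Replace $(Y(t),Z(t,s))$ by $(Y'(t),Z'(s))$ for $t\ge t_0$. Since $f$ does not depend on $y$, the result again solves \eqref{BSVIE}. So $Y'=Y$ a.e.\ on $[t_0,T]$, and this determines $(Y',Z')$.

\emph{{\rm(d)} implies {\rm(a)}.} By Proposition \ref{apriori}, it suffices to prove the following statement: if all factors of $f$ are stable and (H5.1) holds, then every composition series is admissible. We use induction on $n$. The ideal $V_1$ is admissible by Propositions \ref{rigid} and \ref{scal}. It remains to check that the map $\bar f$ induced on $V/V_1$ inherits both hypotheses.

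By Proposition \ref{lift}, each solution for $\bar f$ lifts to a solution for $f$ whose terminal value has the same norm. So $\bar f$ satisfies (H5.1). Suppose that $\bar f$ has an unstable factor $E$. Proposition \ref{cycle} gives a solution for $\bar f$ along which \eqref{lin} in $E$, with $\eta=0$ and $\beta=0$, has a nonzero solution. Lift it to a solution for $f$. The space $E$ is also a factor of $f$, and the linearized equation in $E$ along the lift is the same equation. Since $E$ is stable for $f$, Lemma \ref{key} and Proposition \ref{linear} show that this equation has only the zero solution. This contradiction completes the induction.
\end{proof}

\begin{corollary}\label{generic}
Let $n\ge2$. The maps $f$ with no ideal other than $0$ and $V$ form an open set of full Lebesgue measure. For each of them, all of {\rm(a)--(e)} fail. If such an $f$ satisfies {\rm(H5.1)}, then \eqref{BSDE} with $g=f$ has a continuum of solutions on $[0,T]$ for some bounded $\xi$.
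\end{corollary}

\begin{proof}
A given subspace of dimension $0<m<n$ is an ideal for those $f$ in a linear space of codimension
$$(n-m)\Big[\binom{nd+1}2-\binom{(n-m)d+1}2\Big]>m(n-m).$$
The Grassmannian of such subspaces is compact and has dimension $m(n-m)$. So the maps with a nontrivial ideal form a closed null set.

Outside this set, $V$ is the only factor and $f\ne0$. Hence neither (S) nor (L) holds. Under (H5.1), Proposition \ref{rigid} shows that $V$ is unstable, and Theorem \ref{nonuniq} applies.
\end{proof}

\begin{corollary}
Let $n=2$ and $d=1$. Then {\rm(a)--(e)} hold if and only if, after a linear change of the unknowns,
$$f(z)=\Big(\frac\alpha2(z^1)^2,\ \frac a2(z^2)^2+b\,z^1z^2+\frac c2(z^1)^2\Big)\qquad\text{with}\qquad4ac\le(2b-\alpha)^2 .$$
\end{corollary}

\begin{proof}
An admissible $f$ has a one-dimensional ideal, which gives the normal form. The scalar quotient always satisfies (S). For the ideal, (S) says that $a\big(a\kappa^2+(2b-\alpha)\kappa+c\big)\le0$ for some real $\kappa$. This is the stated inequality.
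\end{proof}

\begin{example}\label{ex1}
Let $f$ be given by \eqref{entropic}, with $d=1$ and $0<\e<\frac12$. A one-dimensional ideal would be the kernel of some $p\ne0$ with $pf(z)=c(pz)^2$. The mixed term gives $cp_1p_2=0$. If $c=0$, then $p_1=2\e p_2$ and $p_2=2\e p_1$, so $p=0$. If $p_2=0$, the coefficient of $(z^2)^2$ gives $p_1=0$, and the case $p_1=0$ is symmetric. So there is no nontrivial ideal.

For any solution, $e^{Y^1}$ and $e^{Y^2}$ are submartingales and $Y^1+Y^2$ is a supermartingale. Hence (H5.1) holds. By Corollary \ref{generic}, some bounded terminal value has a continuum of solutions, and these also solve \eqref{BSVIE} with $\psi\equiv\xi$. This generator satisfies the diagonally strictly quadratic growth condition in \cite[(H3.1)]{FWY}, with the off-diagonal exponent $1+\delta<2$ replaced by $2$. So that restriction on the exponent is sharp.
\end{example}

\begin{example}
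Blocks of type (L) do occur. Let $d=1$, $V=\R\times\mathbb C$ and $f(z,w)=(\frac12z^2,\mu zw)$, where $\mu=\mu_1+i\mu_2$ and $\mu_2\ne0$. Then $I=\mathbb C$ is a minimal ideal on which $f$ vanishes. For $\ell(y)=\kappa y^1$ and the Euclidean norm, the left-hand side of \eqref{stable} is
$$|p|\exp\Big(\tfrac12z^2t\,\big[\kappa^2+(2\mu_1-1)\kappa+\mu_2^2\big]\Big).$$
Changing the norm does not change the exponential rate. So the system is well-posed exactly when $|\mu_2|\le|\mu_1-\frac12|$. It cannot be reduced to a cascade of real scalar equations by a linear change of unknowns, because the Jacobian of $f$ has nonreal eigenvalues.
\end{example}

\section{Concluding Remarks}

For a quadratic principal part with constant coefficients, unique solvability for all bounded data forces the system to be a cascade of scalar equations and linear systems. The classification has three limits.

First, for a non-admissible $f$, Theorem \ref{main} says that existence or uniqueness fails. It does not characterize existence alone, and it does not exclude well-posedness for restricted data, such as the Markovian data of \cite{XZ}.

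Second, the conditions on ideals and on scalar blocks are algebraic. For a general linear block, we have not reduced \eqref{stable} to a finite algebraic test.

Third, the proof uses that the principal part is a polynomial in $z$ that does not depend on $(t,\omega,y)$. Independence of $y$ is essential: martingales on manifolds with convex geometry \cite{Ken} give fully coupled systems with unique solutions. We do not know the corresponding classification for positively homogeneous generators that are not polynomials.

\end{document}
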